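# A short proof of the minimax rate for sparse principal subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Cai, Ma and Wu on the minimax rate for estimating a row-sparse principal subspace. The upper bound comes from expanding one square, which reduces the error to a maximum of chi-square variables. The lower bound comes from one prior and Jensen's inequality. The argument removes three hypotheses from the theorem, and it also gives the rates over weak $\ell_q$ balls.

## 1. Introduction

We observe an $n\times p$ matrix $X$ with independent $\mathcal N(0,\Sigma)$ rows, where
$$\Sigma=I+V\Lambda V^\top .$$
Here $V$ is $p\times r$ with orthonormal columns and at most $s$ nonzero rows, and $\Lambda$ is diagonal with entries in $[\lambda,\kappa\lambda]$. For noise variance $\sigma^2$, replace $\lambda$ by $\lambda/\sigma^2$ throughout. The target is $P=VV^\top$, and the minimax risk is
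$$R=\inf_{\hat P}\sup_\Sigma \mathbb E\|\hat P-P\|^2 .$$
The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices. Put
$$N=\frac{n\lambda^2}{1+\lambda},\qquad \ell(k)=k\log\frac{ep}{k},\qquad t(m)=r+\log\frac{p-r}{m}.$$
The function $\ell$ increases on $[1,p]$, and $\ell(k)\ge\max(k,\log p)$ there.

The following is the main theorem of Cai, Ma and Wu [1, Theorem 1], with the quantifiers written out. As in their proof, the constant in the sample size condition is a sufficiently large one.

**Theorem 1.** *There are absolute constants $C_0,C$ with the following property. Suppose that $s-r\ge c_1\min\{s,\log(ep/s)\}$ for some $c_1>0$, and that $n\ge C_0\max\{\ell(s),\log\lambda\}$. Let*
$$\Psi_0=\frac{r(s-r)+s\log(ep/s)}{N}.$$
*If $\Psi_0\le1/C_0$, then $c\Psi_0\le R\le C\Psi_0$. Otherwise $R\ge c$, so no estimator is consistent. Here $c>0$ depends only on $c_1$.*

In [1] it is also assumed that $\lambda\gtrsim\sqrt{(\log n)/n}$ and that $\kappa$ is a fixed constant. We need neither assumption.

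### Previous proofs

To my knowledge, the proof in [1] is the only earlier one that covers the whole range of the theorem. Its upper bound splits the sample and aggregates one estimator per support. The analysis needs a separate sharp risk bound for ordinary PCA and maximal inequalities for Gaussian quadratic forms. Its lower bound has two parts. The term $r(s-r)$ comes from Szarek's entropy estimates for the Grassmannian and the Yang–Barron method. The logarithmic term is imported from the rank-one theory.

Vu and Lei [2] analyse constrained PCA in a more general sub-Gaussian model. Their short upper bound (Theorem 3.3) loses a factor of order $1+\lambda$. The version without that loss (Theorem 3.4) uses advanced empirical process bounds, needs further conditions, and holds in probability. Both have $s(r+\log p)$ in the numerator. Their lower bound uses packings of the Stiefel manifold and assumes $s\ge3r$.

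Cai, Li and Ma [3] treat general constraints by chaining and local packing. Their application to sparse PCA has bounded rank. Wahl [4] proves the non-sparse lower bound by a van Trees inequality on the orthogonal group.

### What is new

Projections are orthogonal throughout. A projection is *supported on* $T\subset\{1,\dots,p\}$ if its range lies in the coordinate subspace $\mathbb R^T$. We use the estimator of [2]. For $r\le k\le p$, let $\hat P_k$ maximize $\|XQ\|^2$ over all rank-$r$ projections $Q$ supported on some set of size $k$. Our only condition is
$$\nu:=\frac{n\lambda^2}{(1+\lambda)^2}\ \ge\ 10^4\big(\ell(k)+\log(1+\lambda)\big).\tag{$*_k$}$$

**Theorem 2.** *Let $1\le r<s\le p$, $m=s-r$ and $t=t(m)$.*

*(a) If $(*_s)$ holds, then $\mathbb E\|\hat P_s-P\|^2\le1282\,mt/N$ for every $\Sigma$ in the model, even when $\kappa=\infty$.*

*(b) For all $n$ and $\lambda$, we have $R\ge\frac1{288}\min\{1,mt/N\}$.*

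Part (b) is [1, Theorem 3] with a new proof. Part (a) matches it for every $r<s$, so the hypothesis on $s-r$ can also be removed once the rate is written as $mt/N$. This rate can be smaller than $\Psi_0$. For example, if $s=r+1\asymp\log p$, then $mt\asymp\log p$, whereas $N\Psi_0\asymp\log^2p$.

The main contribution is the proof. It uses no sample splitting, sin-theta theorem, chaining, packing set, Grassmannian entropy or earlier minimax bound. Beyond elementary Gaussian formulas, it uses one textbook estimate. If $G$ is an $n\times d$ standard Gaussian matrix and $0<\varepsilon<1$, then
$$\mathbb P\big(\|G^\top G/n-I\|_{\rm op}>\varepsilon\big)\le2\cdot9^d e^{-n\varepsilon^2/32}.\tag{1}$$
Indeed, the unit sphere has a $\frac14$-net of at most $9^d$ points, and the norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on this net. Now apply $\mathbb P(|\chi_n^2/n-1|>x)\le2e^{-nx^2/8}$ with $x=\varepsilon/2$ at each point.

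**Sources of ideas.** Splitting the objective into signal, noise and cross terms follows [2]. Lemma 3 is a variational counterpart of a bound of Cai and Zhang [5, Proposition 1], which concerns exact, unconstrained singular subspaces. Weighted union bounds are standard in model selection [6]. The Jensen step in Section 3 is the Donsker–Varadhan inequality; see [7, 8] for lower bounds without packings. Priors with one spike per block are classical for sparse normal means, and [2] uses a related local parametrization of subspaces.

Sections 2–4 prove Theorems 1 and 2. Section 5, which they do not need, recovers the weak $\ell_q$ rates of [1]. Our subject is the minimax rate, and we do not revisit the results of [1] about its particular aggregation and adaptive procedures.

**Notation.** Write $P^\perp=I-P$. For rank-$r$ projections $P,Q$, define $\delta(P,Q)\ge0$ by
$$\delta(P,Q)^2=r-\operatorname{tr}PQ=\|PQ^\perp\|^2=\|P^\perp Q\|^2=\tfrac12\|P-Q\|^2\le r .$$

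## 2. The upper bound

Let $H$ be the projection onto the column space of $XP$. The first lemma is deterministic.

**Lemma 3.** *Let $Q$ be a rank-$r$ projection. Let $\Pi$ project onto a subspace $W$ with $\operatorname{ran}(P^\perp Q)\subset W\subset\operatorname{ran}P^\perp$. Suppose that $a>b\ge0$ and*
$$\|Xv\|^2\ge a\|v\|^2\quad(v\in\operatorname{ran}P),\qquad \|Xw\|^2\le b\|w\|^2\quad(w\in W).$$
*Then*
$$\delta(P,Q)^2\le\frac{4a}{(a-b)^2}\|HX\Pi\|^2+\frac2{a-b}\big(\|XP\|^2-\|XQ\|^2\big).$$

*Proof.* Put $\delta=\delta(P,Q)$ and $A=XPQ^\perp$. Applying the hypotheses to the columns of $PQ^\perp$ and of $P^\perp Q=\Pi Q$ gives
$$\|A\|^2\ge a\delta^2,\qquad\|X\Pi Q\|^2\le b\delta^2\le(b/a)\|A\|^2 .$$
Now expand the square of $XQ=XPQ+X\Pi Q$. By Pythagoras, $\|XPQ\|^2=\|XP\|^2-\|A\|^2$. Since $P\Pi=0$ and $HA=A$,
$$\langle XPQ,X\Pi Q\rangle=\langle XP-A,X\Pi\rangle=-\langle A,HX\Pi\rangle .$$
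Hence, with $\theta=1-b/a$,
$$\begin{aligned}\|XP\|^2-\|XQ\|^2&=\|A\|^2+2\langle A,HX\Pi\rangle-\|X\Pi Q\|^2\\&\ge\theta\|A\|^2-2\|A\|\,\|HX\Pi\|\ \ge\ \frac\theta2\|A\|^2-\frac2\theta\|HX\Pi\|^2 .\end{aligned}$$
Insert $\|A\|^2\ge a\delta^2$ and rearrange. ∎

In our model $a\approx n(1+\lambda)$ and $b\approx n$, so $(a-b)^2/a\approx N$. The next lemma makes this precise. It does not require $V$ to be sparse.

For $|T|=k$, let $\Pi_T$ project onto $W_T=P^\perp\mathbb R^T$, and put
$$d_T=\dim W_T\le k,\qquad Z_T=\|HX\Pi_T\|^2 .$$

**Lemma 4.** *For every $T$,*
$$\mathbb Ee^{Z_T/4}\le e^{rd_T/2}.\tag{2}$$
*If $k\ge r$ and $(*_k)$ holds, there is an event $\Omega$ with $\mathbb P(\Omega^c)\le1/N$ on which, for every $T$ of size $k$ and every rank-$r$ projection $Q$ supported on $T$,*
$$\delta(P,Q)^2\le\frac{16Z_T}{N}+\frac4{n\lambda}\big(\|XP\|^2-\|XQ\|^2\big).\tag{3}$$

*Proof.* Let the columns of $U_T$ be an orthonormal basis of $W_T$. Then $XU_T$ is standard Gaussian and independent of $XP$. So, given $H$, the variable $Z_T=\|HXU_T\|^2$ is chi-square with at most $rd_T$ degrees of freedom. Since $\mathbb Ee^{\chi_d^2/4}=2^{d/2}$, this proves (2).

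The matrix $XV(I+\Lambda)^{-1/2}$ is also standard Gaussian. Put $\varepsilon=\lambda/(4(1+\lambda))$. Let $\Omega$ be the event that $\|G^\top G/n-I\|_{\rm op}\le\varepsilon$ holds for this matrix and for all the matrices $XU_T$. On $\Omega$, Lemma 3 applies with $W=W_T$ and
$$a=n(1-\varepsilon)(1+\lambda)=n(1+3\lambda/4),\qquad b=n(1+\lambda/4).$$
As $a-b=n\lambda/2$, it gives (3).

By (1) and $\binom pk\le e^{\ell(k)}$,
$$\mathbb P(\Omega^c)\le4\cdot9^ke^{\ell(k)-\nu/512}\le e^{5\ell(k)-\nu/512}.$$
Since $N=(1+\lambda)\nu$ and $\nu\ge10^4$, condition $(*_k)$ gives $N\,\mathbb P(\Omega^c)\le\nu e^{-\nu/1000}\le1$. ∎

**Proof of Theorem 2(a).** Let $P$ be supported on $S$, with $|S|=s$. For $|T|=s$ put $j_T=|T\setminus S|$. We make three counting observations.

First, $W_T$ lies in the orthogonal complement of $\operatorname{ran}P$ inside $\mathbb R^{S\cup T}$, so
$$d_T\le m+j_T.\tag{4}$$

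Second, let $Q$ be a rank-$r$ projection supported on $T$. The nonnegative numbers $1-Q_{ii}$, $i\in T$, sum to $m$. The coordinate vectors outside $S$ lie in $\operatorname{ran}P^\perp$. Therefore
$$j_T\le m+\sum_{i\in T\setminus S}Q_{ii}\le m+\operatorname{tr}P^\perp Q=m+\delta(P,Q)^2.\tag{5}$$

Third, $e^{-t}=e^{-r}\cdot\frac m{p-r}$ and $s=m+r\le me^r$, so
$$\sum_Te^{-tj_T}=\sum_j\binom sj\binom{p-s}je^{-tj}\le(1+e^{-r})^s\Big(1+\frac m{p-r}\Big)^{p-s}\le e^{2m}.\tag{6}$$

Let $\xi=\max_T(Z_T-2rd_T-4tj_T)_+$. By (2) and (6), $\mathbb Ee^{\xi/4}\le1+e^{2m}\le e^{3m}$. Hence $\mathbb E\xi\le12m$.

Take $Q=\hat P_s$, supported on $T$, and write $\delta=\delta(P,Q)$. The last term of (3) is at most zero, because $P$ competes in the maximization. By (3), (4), (5) and $r\le t$, on $\Omega$ we have
$$N\delta^2\le16(2rd_T+4tj_T+\xi)\le128mt+96t\delta^2+16\xi .$$
Since $t\le s+\log p\le2\ell(s)$ and $N\ge10^4\ell(s)$, we have $96t\le N/2$. The middle term can thus be absorbed into the left side. Off $\Omega$ we use $\delta^2\le r$. This gives
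$$\mathbb E\delta^2\le\frac{256mt+384m+r}{N}\le\frac{641\,mt}{N}.$$
The loss is $2\delta^2$. ∎

## 3. The lower bound

A single prior produces both terms of the rate. Random signs contribute $mr$, and random positions contribute $m\log((p-r)/m)$.

**Lemma 5.** *Let $1\le m\le p-r$ and $0<\alpha^2\le\min\{1/m,\ t(m)/(6N)\}$, with $\alpha>0$. Take $\Lambda=\lambda I$. There is a finite family of orthonormal $p\times r$ matrices $V$ over which every estimator has average risk at least $m\alpha^2/48$. Each member has $r$ rows of norm at most $1$, another $m$ rows of norm at most $\alpha$, and no other nonzero rows.*

Theorem 2(b) follows by taking $m=s-r$ and the largest permitted $\alpha$.

*Proof.* **The prior.** Put $L=\lfloor(p-r)/m\rfloor$ and $\tau=r+\log L$. Then $t(m)\le\tau+\log2\le2\tau$.

Form a random $(p-r)\times r$ matrix $B$ as follows. Fix $m$ disjoint blocks of $L$ rows. Independently in each block, choose one row uniformly and fill it with independent uniform signs $\pm1/\sqrt r$. All other rows are zero. Let $\mathcal B$ be the set of possible values of $B$; each has $\|B\|^2=m$. Put
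$$M_B=\begin{pmatrix}I_r\\ \alpha B\end{pmatrix},\qquad V_B=M_B(M_B^\top M_B)^{-1/2},\qquad P_B=V_BV_B^\top .$$
Since $M_B^\top M_B\succeq I$, the rows of $V_B$ are as claimed. We use the same notation for $B=0$.

For fixed $A\in\mathcal B$, independence of the blocks gives
$$\mathbb Ee^{\tau\langle A,B\rangle}=\Big(1-\frac1L+\frac{\cosh^r(\tau/r)}L\Big)^m\le\big(\log L+e^{r/2}\big)^m\le e^{2m\tau/3}.\tag{7}$$
The first inequality uses $\cosh(1+x)\le e^x\cosh1\le e^{x+1/2}$ at $x=(\log L)/r$. The second uses $\log L+e^{r/2}\le e^{r/2}(1+\frac23\log L)$, which holds because $e^{1/2}\ge\frac32$.

**Reduction to estimating $B$.** The matrix $K_B=(-\alpha B\ \ I_{p-r})$ satisfies $K_BP_B=0$. So for $A,B\in\mathcal B$,
$$\alpha(A-B)=K_BM_A=K_B(P_A-P_B)M_A .$$
Both $K_B$ and $M_A$ have operator norm at most $\sqrt{1+\alpha^2m}\le\sqrt2$. Thus $\alpha\|A-B\|\le2\|P_A-P_B\|$.

Given an estimator $\hat P$, choose $\hat B\in\mathcal B$ with $P_{\hat B}$ nearest to $\hat P$. By the triangle inequality,
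$$\|\hat P-P_B\|^2\ge\frac14\|P_{\hat B}-P_B\|^2\ge\frac{\alpha^2}{16}\|\hat B-B\|^2=\frac{\alpha^2}8\big(m-\langle\hat B,B\rangle\big).\tag{8}$$

**Change of measure.** Let $f_B(X)$ be the likelihood ratio of $\Sigma_B=I+\lambda P_B$ against $\Sigma_0$. These matrices have equal determinants, and $\Sigma_0^{-1}=I-\frac\lambda{1+\lambda}P_0$. Also
$$\delta(P_B,P_0)=\|P_B^\perp M_0\|=\|P_B^\perp(M_0-M_B)\|\le\alpha\sqrt m .$$
Hence
$$\mathbb E[\log f_B(X)\mid B]=\frac n2\operatorname{tr}\big(\Sigma_0^{-1}(\Sigma_B-\Sigma_0)\big)=\frac N2\,\delta(P_B,P_0)^2\le\frac{N\alpha^2m}2\le\frac{m\tau}6 .$$

Weighting the joint law of $(B,X)$ by $1/f_B(X)$ leaves the law of $B$ unchanged and makes $X$, and hence $\hat B$, independent of $B$. So Jensen's inequality and (7) give
$$\tau\,\mathbb E\langle\hat B,B\rangle-\mathbb E\log f_B(X)\le\log\mathbb E\,\frac{e^{\tau\langle\hat B,B\rangle}}{f_B(X)}\le\frac{2m\tau}3 .$$
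Therefore $\mathbb E\langle\hat B,B\rangle\le5m/6$. By (8), the average risk is at least $m\alpha^2/48$. ∎

## 4. Proof of Theorem 1

The hypothesis forces $m=s-r\ge1$. Write $t=t(m)$. We first compare the two rates. In one direction,
$$mt\le rm+\ell(m)\le rm+\ell(s).$$
For the other, put $y=\log(ep/s)$. Then $y\le t$, because $p/s\le(p-r)/m$ and $r\ge1$. If $m\ge c_1s$, then $\ell(s)=sy\le mt/c_1$. If $m\ge c_1y$, then $\ell(s)=ry+my\le mt/c_1+mt$. In both cases
$$mt/N\le\Psi_0\le(2+1/c_1)\,mt/N .$$
Theorem 2(b) now gives both lower bounds in Theorem 1.

For the upper bound it remains to check $(*_s)$ when $\Psi_0\le1/C_0$. Take $C_0=12\cdot10^4$.

- If $\lambda\le1$, then $\nu\ge N/2\ge C_0\ell(s)/2$, while $\ell(s)+\log(1+\lambda)\le2\ell(s)$.
- If $\lambda>1$, then $\nu\ge n/4$, while $\ell(s)+\log(1+\lambda)\le2\ell(s)+\log\lambda\le3n/C_0$.

So $(*_s)$ holds, and Theorem 2(a) completes the proof. ∎

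## 5. Weak $\ell_q$ balls

Lemmas 4 and 5 also give the minimax rates of [1, Theorems 2 and 4] for $0<q<2$. Replace the sparsity assumption by
$$\max_j\,j\|V_{(j)}\|^q\le s,$$
where $V_{(j)}$ is the row with the $j$th largest norm and $0<s\le p$ is real. Let $R_q$ be the minimax risk. As in [1], define
$$u(x)=r+\log\frac{ep}x,\qquad g(x)=s\Big(\frac N{u(x)}\Big)^{q/2},$$
$$k=\big\lceil\max\{x\in(0,p]:x\le g(x)\}\big\rceil,\qquad\Psi=\frac{k\,u(k)}N .$$
The function $g$ is continuous and increasing. Hence $k-1\le g(k)$, and $k\ge g(k)$ if $k<p$.

**Theorem 6.** *There are $c_q,C_q>0$, depending only on $q$, such that the following hold.*

*(a) If $\Psi\le1/C_q$ and $n\ge C_q\max\{\ell(k),\log\lambda\}$, then $k\ge r$ and $\mathbb E\|\hat P_k-P\|^2\le C_q\kappa\Psi$.*

*(b) If $r\le\min\{s/2,\ p+1-k\}$ and $N\ge u(s)$, then $R_q\ge\frac1{48}\min\{1,c_q\Psi\}$.*

*Proof.* (a) For $C_q\ge C_0$, condition $(*_k)$ follows as in Section 4. Let $\tilde V$ keep the $k$ largest rows of $V$ and set the others to zero. Put $\Delta=\|V-\tilde V\|$. If $k=p$, then $\Delta=0$. Otherwise, for $C_q$ large,
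$$\Delta^2\le\sum_{j>k}(s/j)^{2/q}\le\frac q{2-q}\,k(s/k)^{2/q}\le\frac q{2-q}\,\Psi<1 .$$
Since $r=\|V\|^2\le k+\Delta^2$, we get $k\ge r$. So there is a rank-$r$ projection $\tilde P$, supported on the retained rows, with $\tilde P\tilde V=\tilde V$. It satisfies $\delta(P,\tilde P)=\|\tilde P^\perp(V-\tilde V)\|\le\Delta$. By the definition of $\hat P_k$,
$$\|XP\|^2-\|X\hat P_k\|^2\le\eta:=\langle X^\top X,D\rangle,\qquad D=P-\tilde P .$$

Put $\Gamma=\Sigma-I$. Since $PDP=PD^2P=P\tilde P^\perp P$, the matrix $F=\Gamma^{1/2}D\Gamma^{1/2}=\Gamma^{1/2}D^2\Gamma^{1/2}$ is positive semidefinite, with trace $\mu\le\kappa\lambda\Delta^2$. Thus $\mathbb E\eta=n\mu$, and
$$\operatorname{Var}\eta=2n\operatorname{tr}(\Sigma D\Sigma D)=2n\big(\|D\|^2+2\mu+\|F\|^2\big)\le2n(2\Delta^2+2\mu+\mu^2).$$
It follows that $\mathbb E\eta^2\le3n^2\mu^2+4n\kappa(1+\lambda)\Delta^2$, and so
$$\frac{\mathbb E|\eta|}{n\lambda}\le\sqrt3\,\kappa\Delta^2+2\Delta\sqrt{\kappa/N}\le3\kappa\Delta^2+\frac1N .$$
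By (2) and Jensen's inequality, $\mathbb E\max_TZ_T\le4\ell(k)+2rk\le4k\,u(k)$. Lemma 4 now yields
$$\mathbb E\,\delta(P,\hat P_k)^2\le64\Psi+12\kappa\Delta^2+(4+r)/N,$$
which proves (a).

(b) Since $N\ge u(s)$, we have $s\le g(s)$, so $k\ge s\ge2$. Put $m=k-1$; then $1\le m\le p-r$. From $p\le(1+r)(p-r)$ we get $u(k)\le r+1+t(m)\le3t(m)$. Lemma 5 therefore applies with
$$\alpha^2=\min\{1/m,\ \gamma u(k)/N\},\qquad\gamma=\min\{1/18,\ 4^{-1/q}\}.$$
As $m\le g(k)$, we have $m\alpha^q\le s/2$. The matrices of Lemma 5 thus satisfy
$$\max_j\,j\|V_{(j)}\|^q\le\sum_j\|V_{(j)}\|^q\le r+m\alpha^q\le s,$$
so they belong to the model. Hence $R_q\ge m\alpha^2/48\ge\frac1{48}\min\{1,\gamma\Psi/2\}$. ∎

## References

1. T. T. Cai, Z. Ma and Y. Wu. Sparse PCA: Optimal rates and adaptive estimation. *Ann. Statist.* 41 (2013), 3074–3110. arXiv:1211.1309.
2. V. Q. Vu and J. Lei. Minimax sparse principal subspace estimation in high dimensions. *Ann. Statist.* 41 (2013), 2905–2947. arXiv:1211.0373.
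3. T. T. Cai, H. Li and R. Ma. Optimal structured principal subspace estimation: Metric entropy and minimax rates. *J. Mach. Learn. Res.* 22 (2021). arXiv:2002.07624.
4. M. Wahl. Van Trees inequality, group equivariance, and estimation of principal subspaces. arXiv:2107.08723.
5. T. T. Cai and A. Zhang. Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics. *Ann. Statist.* 46 (2018), 60–89. arXiv:1605.00353.
6. L. Birgé and P. Massart. Gaussian model selection. *J. Eur. Math. Soc.* 3 (2001), 203–268.
7. T. Zhang. Information-theoretic upper and lower bounds for statistical estimation. *IEEE Trans. Inform. Theory* 52 (2006), 1307–1321.
8. J. C. Duchi and M. J. Wainwright. Distance-based and continuum Fano inequalities with applications to statistical estimation. arXiv:1311.2669.
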